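\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rk}{rank}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\Op#1#2{{\bf O}_{#1}(#2)}
\numberwithin{equation}{section}

\begin{document}

\title[Sparse Cayley graphs of soluble groups]{On the Babai--Godsil conjectures for sparse Cayley graphs of soluble groups}
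\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for finite soluble groups, the conjectures of Babai and Godsil on the automorphism groups of random Cayley graphs and digraphs remain true when the valency is only a constant multiple of the number of generators of the group, however large its order. Up to the constant, this is best possible. The result follows from a theorem that describes the minimal overgroups of the regular representation in all large quotients of the group at once.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Throughout, groups and graphs are finite, logarithms are in base $2$, and $d(R)$ is the least number of generators of a group $R$. For $S\subseteq R$, the \textbf{\textit{Cayley digraph}} $\Cay(R,S)$ has vertex set $R$ and an arc from $g$ to $sg$ for all $g\in R$ and $s\in S$. If $S=S^{-1}$, it is a \textbf{\textit{Cayley graph}}. Loops have no effect on automorphisms and we ignore them. Right multiplication embeds $R$ in $\Aut(\Cay(R,S))$. When there are no other automorphisms, $\Cay(R,S)$ is a \textbf{\textit{DRR}}, or a \textbf{\textit{GRR}} in the undirected case. Abelian groups of exponent greater than $2$ and generalised dicyclic groups have no GRR, since each has a non-identity automorphism that fixes or inverts every element.

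\begin{conjecture}[Babai, Godsil, Imrich and Lov\'asz; see~\cite{BG}]\label{conj:BG}
As $|R|\to\infty$, almost all Cayley digraphs on $R$ are DRRs. Outside the two families above, almost all Cayley graphs on $R$ are GRRs.
\end{conjecture}

Babai and Godsil~\cite{BG} treated nilpotent groups of odd order, and Morris and Spiga~\cite{MS} proved the statement on digraphs. For graphs, Spiga~\cite{Spiga} separated two obstructions: automorphisms of $R$ preserving $S$, and graph automorphisms that do not normalise $R$. He showed that the first is rare, and deduced that the statement on graphs is equivalent to a conjecture of Xu on normal Cayley graphs. After further work in~\cite{MMS}, the conjecture was settled by Xia and Zheng~\cite{XZ}. More recently, Su and Xia~\cite{SX} have shown that almost all vertex-transitive graphs are Cayley graphs.

These are theorems about dense graphs. The inverse-closed subsets of size at most $|R|^{1/2}$, for instance, make up a proportion at most $2^{-|R|/2+o(|R|)}$ of the total, which is far below the error terms in those papers. GRRs of small valency have been obtained by different methods under special hypotheses on the group; see for example~\cite{LS,XZZ}.

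It is natural to ask how small the valency can be in Conjecture~\ref{conj:BG}. There is one evident restriction: a DRR or GRR on more than two vertices is connected, so its valency is at least $d(R)$. Our main result says that, for soluble groups, this restriction determines the answer up to a constant factor.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $R$ be a non-trivial soluble group, let $k$ be an integer with $Cd(R)\le k\le |R|^{1/C}$, and let $s_1,\ldots,s_k$ be independent uniformly random elements of $R$. With probability at least $1-2^{-k/C}$,
\begin{enumerate}
\item $\Cay(R,\{s_1,\ldots,s_k\})$ is a DRR, and
\item $\Cay(R,\{s_1^{\pm1},\ldots,s_k^{\pm1}\})$ is a GRR, provided that $R$ is neither abelian of exponent greater than $2$ nor generalised dicyclic.
\end{enumerate}
\end{theorem}

The lower bound on $k$ does not involve $|R|$. Thus one fixed value of $k$ serves for all large $2$-generated soluble groups, whatever their derived length. The error term has the right shape, since all the $s_i$ lie in a given subgroup of index $2$ with probability $2^{-k}$. We also obtain an existence result, again optimal up to the constant.

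\begin{corollary}\label{cor:valency}
If a soluble group $R$ has a GRR, then it has one of valency $O(d(R))$.
\end{corollary}

We derive Theorem~\ref{thm:main} from the following statement, in which the quotient may be chosen after the random elements are known.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ with the following property. Let $G$ be a non-trivial soluble group, let $k\ge Cd(G)$, and let $s_1,\ldots,s_k$ be independent uniformly random elements of $G$. With probability at least $1-2^{-k/C}$, the following hold simultaneously for all quotients $R$ of $G$ with $|R|\ge k^C$, where $s_i$ also denotes the image of $s_i$ in $R$.
\begin{enumerate}
\item $\Cay(R,\{s_1,\ldots,s_k\})$ is a DRR.
\item If $R$ is a maximal subgroup of $A\le \Aut(\Cay(R,\{s_1^{\pm1},\ldots,s_k^{\pm1}\}))$, then $A=R\rtimes\langle\varphi\rangle$, where $\varphi\in\Aut(R)$ has order $2$ and fixes or inverts $s_i$ for all but at most $10^{-6}k$ indices $i$.
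\end{enumerate}
\end{theorem}

In the language of~\cite{Spiga}, part~(2) says that in none of these quotients does the second obstruction occur without the first.

As in~\cite{BG,MS}, we take a group of automorphisms $A$ in which $R$ is maximal, and we study the core of $R$ in $A$. The new difficulty is that $k$ random elements can pay only for a union bound of polynomial size, whereas even the number of normal subgroups of $R$ can be superpolynomial. We therefore do not count the groups $A$. From each $A$ we extract a small piece of information, taken from a family of polynomial growth, that already imposes linearly many independent conditions on $s_1,\ldots,s_k$. The proof uses the classification of finite simple groups.

We do not settle the insoluble case. There $d(R)$ has to be replaced by the number of random elements needed to generate $R$, and primitive groups of diagonal and twisted wreath type enter the analysis.

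\section{Counting and equidistribution}\label{sec:prelim}
We fix $G$, $k$ and $s_1,\ldots,s_k$ as in Theorem~\ref{thm:uniform}, and put $d:=d(G)$. Two absolute integer constants $a\ge40$ and $b\ge1000$ are specified in Sections~\ref{sec:socle} and~\ref{sec:few}, and we set
$$\delta:=\frac{1}{10b^2}.$$
The constant $C$ is chosen last. Implied constants are absolute and independent of $C$. Since $k\ge C$, we may assume that $k$ is large.

An event is \textbf{\textit{negligible}} if its probability is at most $2^{-ck}$ for an absolute $c>0$, once $C$ is large enough. We repeatedly use the following form of the union bound, which holds because $k\ge Cd$.
\begin{itemize}
\item[$(*)$] Let $c>0$ be absolute. Suppose that for each integer $m\ge2$ we have $m^{O(d+(\log k)^2)}$ events, each of probability at most $m^{-ck}$. Then the union of all these events is negligible.
\end{itemize}

We need two results on linear groups. By P\'alfy~\cite{Palfy} and Wolf~\cite{Wolf}, a soluble group with a faithful completely reducible finite module $V$ has order at most $|V|^{9/4}$. By Jaikin-Zapirain and Pyber~\cite[Proposition~6.1]{JP}, the number of conjugacy classes of $t$-generated irreducible subgroups of $\GL_n(p)$ is at most $p^{O(nt)}$. Part~(1) of the next lemma goes back to Mann~\cite{Mann}.

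\begin{lemma}\label{l:count}
Let $m,q\ge2$.
\begin{enumerate}
\item $G$ has at most $m^{O(d)}$ maximal subgroups of index $m$, and the core of each has index at most $m^4$.
\item $G$ has at most $m^{d+O((\log m)^2)}$ normal subgroups of index at most $m$.
\item $G$ has at most $m^{d+O((\log q)^2)}$ chief factors $N_1/N_0$ with $|G:N_1|\le q$ and $|G:N_0|=m$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are at most $|E|^d$ homomorphisms from $G$ to a group $E$. A maximal subgroup of index $m$ is the preimage of $Y$ under an epimorphism $G\to V\rtimes Y$, where $|V|=m$ and $Y$ is a soluble $d$-generated irreducible subgroup of $\GL(V)$. So (1) follows from the two results just quoted.

A soluble group $Q$ has a power-conjugate presentation with at most $\log|Q|$ generators and at most $(\log|Q|)^2$ relations. Hence there are at most $n^{O((\log n)^2)}$ soluble groups of order $n$, and (2) follows. An extension of a $Q$-module $M$ by $Q$ is determined by the values of the relators on lifts of the generators, so
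\begin{equation}\label{eq:ext}
\textrm{there are at most }|M|^{(\log|Q|)^2}\textrm{ such extensions.}
\end{equation}
Since $Q$ has at most $|Q|$ irreducible modules over each prime field, (3) follows by choosing $Q=G/N_1$, the module $N_1/N_0$, the extension, and an epimorphism from $G$ onto the extension.
\end{proof}

\begin{lemma}\label{l:equi}
Outside a negligible event, every coset of every subgroup $L$ of $G$ contains $s_i$ for at most $(|G:L|^{-1}+\delta)k$ indices $i$.
\end{lemma}
\begin{proof}
There are $2^{O(d)}$ subgroups of index at most $2/\delta$, and each has $O(d)$ generators. Let $\mathcal L$ be the set of their maximal subgroups. By Lemma~\ref{l:count}~(1), applied to those subgroups, $\mathcal L$ has $m^{O(d)}$ members of index $m$ in $G$. A fixed coset of such a member contains $s_i$ for more than $(1/m+\delta/2)k$ indices with probability at most
$$\min\{\exp(-\delta^2k/2),\ 2^km^{-\delta k/2}\}\le m^{-ck},$$
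where the first bound is Hoeffding's inequality. By $(*)$ we may assume that this never happens. Finally, a proper subgroup of $G$ either belongs to $\mathcal L$ or lies in a member of $\mathcal L$ of index greater than $2/\delta$.
\end{proof}

\begin{definition}\label{def:test}
A \textbf{\textit{test}} of degree $m$ is a triple $(\Omega,\omega,x)$, where $\Omega$ is a transitive $G$-set of size $m$, $\omega\in\Omega$ and $x\in\Sym(\Omega)$. It is \textbf{\textit{passed}} if, for at least $\delta k/3$ indices $i$, there are an index $i'\ne i$ and a sign such that
\begin{equation}\label{eq:pair}
\omega^{s_ix}=\omega^{s_{i'}^{\pm1}}.
\end{equation}
We count tests up to isomorphism.
\end{definition}

\begin{lemma}\label{l:test}
A test of degree $m\ge k^{10}$ is passed with probability at most $m^{-\delta k/12}$.
\end{lemma}
\begin{proof}
Draw one arc $i\to i'$ for each index $i$ as in the definition. The directed cycles are disjoint and have length at least $2$. Removing an arc from each, we find $j:=\lceil\delta k/6\rceil$ arcs containing no directed cycle. There are at most $(2k^2)^j$ choices for these arcs and their signs. For a fixed choice, expose the random elements in an order in which $i'$ precedes $i$ for each arc. Each equation~\eqref{eq:pair} then has conditional probability $1/m$. The total is at most $(2k^2/m)^j\le m^{-j/2}$.
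\end{proof}

An index $i$ is \textbf{\textit{repeated}} in a quotient $R$ of $G$ if $s_i=s_{i'}^{\pm1}$ in $R$ for some $i'\neq i$.

\begin{lemma}\label{l:repeated}
Outside a negligible event, in each quotient $R$ of order at least $k^{10}$ fewer than $\delta k/3$ indices are repeated.
\end{lemma}
\begin{proof}
Choose a chief factor $N_1/N_0$ of $G$ above the kernel of $G\to R$ with $|G:N_1|<k^{10}\le|G:N_0|$. If the conclusion fails for $R$, the test $(G/N_0,N_0,\mathrm{id})$ is passed. Apply Lemma~\ref{l:count}~(3), Lemma~\ref{l:test} and $(*)$.
\end{proof}

From now on we discard the negligible events of Lemmas~\ref{l:equi} and~\ref{l:repeated}. Probabilities are still computed without conditioning.

\begin{definition}\label{def:conf}
A \textbf{\textit{configuration}} is a pair $(R,A)$, where $R$ is a quotient of $G$ of order at least $k^C$, and $A$ is a group of automorphisms of $\Gamma:=\Cay(R,\{s_1^{\pm1},\ldots,s_k^{\pm1}\})$ containing $R$ as a maximal subgroup. We let $H$ be the stabiliser in $A$ of the vertex $1$, we let $N$ be the core of $R$ in $A$, and we put $Q:=R/N$. An index $i$ is \textbf{\textit{mixed}} if the $H$-orbit of the vertex $s_i$ is not contained in $\{s_i,s_i^{-1}\}$.
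\end{definition}

We record some immediate facts. By Lemma~\ref{l:equi}, $\Gamma$ is connected. The vertex $g$ has stabiliser $H^g$, and $x\in A$ maps $g$ to $g'$ exactly when $Hgx=Hg'$. For a vertex $g$, the notation $g^x$ always means this image. Since $\Gamma$ has valency at most $2k$,
\begin{equation}\label{eq:comm}
|H:H\cap H^{s_i}|\le 2k\quad\textrm{for all }i.
\end{equation}

The group $A/N$ acts faithfully and primitively on the cosets of $R$. In this action $Q$ is a point stabiliser and $HN/N\cong H$ is regular. We call the configuration \textbf{\textit{affine}} if $A/N$ has abelian socle $V$. In that case $A/N=V\rtimes Q$, where $V$ is a $p$-group for some prime $p$. Moreover $H$ is a $p$-group, $\Op pQ=1$, and the map $R\to Q$ extends to a homomorphism $A\to Q$.

\section{Configurations with many mixed indices}\label{sec:many}
We begin with the case where $Q$ is small. Here we use short cycles in a quotient of $\Gamma$. The way we find them is related to arguments on rainbow cycles, such as those in~\cite{Janzer}.

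\begin{proposition}\label{p:small}
The existence of a configuration with $|Q|<k^a$ and at least $\delta k$ mixed indices is a negligible event.
\end{proposition}
\begin{proof}
Put $\ell_1:=a+1$ and $\ell_2:=10\ell_1+1$, and let $\ell\in\{\ell_1,\ell_2\}$. An \emph{equation} is a pair $(w,w')$ of words of length $2\ell$ in the symbols $s_i^{\pm1}$ such that some index occurs exactly once in $w$ and does not occur in $w'$.

Consider a triple $(N_1,N_0,\alpha)$, where $N_0\le N_1$ are normal in $G$ and $\alpha\in\Aut(N_1/N_0)$. Its degree is $m:=|G:N_0|$. An equation \emph{holds} for the triple if $w,w'\in N_1$ and $(wN_0)^\alpha=w'N_0$. This has probability at most $1/m$, as one sees by exposing the distinguished index last.

Call the triple \emph{$\ell$-bad} if $j:=\lceil\delta k/(400\ell)\rceil$ equations with pairwise disjoint sets of indices hold for it. If $m\ge k^{10\ell}$, this has probability at most
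\begin{equation}\label{eq:bad}
\big((2k)^{4\ell}/m\big)^j\le m^{-j/2}.
\end{equation}
Now let $(R,A)$ be as in the statement. We identify normal subgroups of $R$ with their preimages in $G$.

\smallskip
\noindent\textsc{Claim: }there is $x\in H$ with the following property. If $N_0\le N_1\le R$ are normal in $A$ and $|R:N_1|<k^{\ell-1}$, then $(N_1,N_0,\alpha)$ is $\ell$-bad, where $\alpha$ is induced by conjugation by $x$.
\smallskip

The \emph{index} of an edge of $\Gamma$ is the least $i$ for which the edge has the form $\{g,s_ig\}$. The group $R$ preserves indices. At least $2\delta k/3$ indices are mixed and not repeated, and each is the index of at least $|R|/2$ edges. A uniformly random element of $A$ maps the edge $\{g,s_ig\}$ to an edge $\{g',s'g'\}$ with $s'$ uniform in the $H$-orbit of $s_i$. So it changes the index of each of those edges with probability at least $1/3$.

Hence some $x\in A$ changes the index of at least $\delta k|R|/9$ edges. These edges contain a subgraph $\Gamma'$ of minimum degree at least $\delta k/9$. Multiplying $x$ on both sides by elements of $R$, we may assume that $1$ is a vertex of $\Gamma'$ and that $x\in H$.

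Suppose that fewer than $j$ disjoint equations have been found, and let $Z$ be the set of their indices, so that $|Z|\le\delta k/100$. Each edge of $\Gamma'$ carries two different indices, its own and that of its image under $x$. At any vertex, at most four edges carry a given index. As $\delta k/9-4(|Z|+2\ell)\ge\delta k/18$, there are at least $(\delta k/18)^\ell$ walks of length $\ell$ from $1$ in $\Gamma'$ whose edges carry $2\ell$ distinct indices, none of them in $Z$.

Each step of a walk is left multiplication by $s_i^{\pm1}$, where $i$ is the index of the edge; we take the sign $+$ if $s_i$ is an involution. Label the indices independently and uniformly with elements of $\{0,\pm1,\ldots,\pm\ell\}$. Call one of our walks \emph{compatible} if, for every $t$, the index of its $t$th step has label $\pm t$, with the sign of that step, and the index of the image of that step has label $0$. For some labelling the number of compatible walks is at least
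$$(\delta k/18)^\ell(2\ell+1)^{-2\ell}>k^{\ell-1}.$$
So two distinct compatible walks end in the same coset of $N_1$. Let $u,v$ be the words that give their end vertices, and let $u',v'$ be the words of their images under $x$.

The two walks differ at some step. Their indices at that step differ too, since the label determines the sign. By compatibility, either of these two indices occurs exactly once in $w:=u^{-1}v$ and does not occur in $w':=u'^{-1}v'$. Thus $(w,w')$ is an equation. Finally, $w\in N_1\unlhd A$ gives $v'=(uw)^x=u'\cdot x^{-1}wx$, that is, $w'=x^{-1}wx$. So the equation holds, and it avoids $Z$. The claim follows.

\smallskip
Since $|R:N|<k^a$ and $|R|\ge k^{10\ell_1}$, there is a chief factor $M=N_1/N_0$ of $A$ with $N_1\le N$ and
$$|R:N_1|<k^{10\ell_1}\le m:=|R:N_0|.$$
As $R$ is soluble, $M$ is elementary abelian. Let $X$ be the set of elements $yN_0\in M$ such that, for some vertex $g$, the vertices $g$ and $gy$ are at distance at most $2\ell_2$. The set $X$ is invariant under conjugation by $A$. Also $|X|\le|R:N_1|(2k+1)^{2\ell_2}=k^{O(1)}$, because $N_1$ centralises $M$.

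In each of three cases we find an $\ell$-bad triple of degree at least $k^{10\ell}$, in a family that is independent of $s_1,\ldots,s_k$ and small enough for $(*)$. By~\eqref{eq:bad}, this completes the proof.

\smallskip
\noindent\textsc{Case 1: }$m<k^{10\ell_2}$.
\smallskip

\noindent The triple $(N,N_0,\alpha)$ is $\ell_1$-bad. We have $\log m=O(\log k)$ and $|\Aut(N/N_0)|\le m^{\log m}$. By Lemma~\ref{l:count}~(2), there are $m^{O(d+(\log k)^2)}$ triples of degree $m$.

\smallskip
\noindent\textsc{Case 2: }$m\ge k^{10\ell_2}$ and $X$ is trivial.
\smallskip

\noindent The triple $(N_1,N_0,\alpha)$ is $\ell_2$-bad, and both words of each of its equations lie in $N_0$. Choose a chief factor $N_1'/N_0'$ of $R$ with $N_0\le N_0'$ and $|R:N_1'|<k^{10\ell_2}\le|R:N_0'|$. Then $(N_1',N_0',\mathrm{id})$ is $\ell_2$-bad. These triples are counted by Lemma~\ref{l:count}~(3).

\smallskip
\noindent\textsc{Case 3: }$m\ge k^{10\ell_2}$ and $X$ is not trivial.
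\smallskip

\noindent The group $Y:=A/\cent AM$ is irreducible on $M$, so $X$ contains a basis of $M$. Hence $|Y|\le|X|^{\log m}=m^{O(\log k)}$. Since $R$ is maximal in $A$, the group $Y$ is generated by the image of $R/N_1$ and one more element, and thus by $O(\log k)$ elements. By~\cite{JP}, there are $m^{O(\log k)}$ possibilities for $(M,Y)$.

The $\ell_2$-bad triple $(N_1,N_0,\alpha)$ is determined by $(M,Y)$, the element $\alpha\in Y$, the group $R/N_1$, a homomorphism $R/N_1\to Y$, an extension of $M$ by $R/N_1$, and an epimorphism from $G$ onto that extension. Using~\eqref{eq:ext}, we get $m^{d+O((\log k)^2)}$ possibilities.
\end{proof}

When $Q$ is large we use the next observation. It lets us replace $H$, which we cannot count, by a larger subgroup that we can.

\begin{lemma}\label{l:over}
Let $(R,A)$ be a configuration with at least $\delta k$ mixed indices. Let $H\le L\le A$ and let $\Omega$ be the set of right cosets of $L$ in $A$. Then $(\Omega,L,x)$ is a test that is passed, for some $x\in H$.
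\end{lemma}
\begin{proof}
As $A=HR$, the group $G$ is transitive on $\Omega$. If $i$ is mixed, then at least a third of the elements of $H$ map $s_i$ outside $\{s_i,s_i^{-1}\}$. So some $x\in H$ does this for at least $\delta k/3$ indices. For each of them, $Hs_ix=Hs_{i'}^{\pm1}$ with $i'\ne i$.
\end{proof}

\begin{proposition}\label{p:affine}
The existence of an affine configuration with $|Q|\ge k^a$ and at least $\delta k$ mixed indices is a negligible event.
\end{proposition}
\begin{proof}
Let $p$ be the prime dividing $|H|$. Choose a quotient $E$ of $Q$ of least order subject to $\Op pE=1$ and $|E|\ge k^a$. The image of $H$ under $A\to Q\to E$ lies in a Sylow $p$-subgroup $P$ of $E$, possibly trivial. Put $m:=|E:P|$.

The Fitting subgroup $F$ of $E$ is a $p'$-group, so $|F|\le m$. By Gasch\"utz's theorem, $E/F$ acts faithfully and completely reducibly on $F/\Phi(E)$. The P\'alfy--Wolf bound now gives $|E|\le m^4$. In particular $m\ge k^{10}$.

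By Lemma~\ref{l:over}, the test given by the cosets of $P$ in $E$ and some element of $E$ is passed. Once the kernel of $G\to E$ is known, there are $m^{O(1)}$ such tests. By Lemma~\ref{l:test} and $(*)$, it suffices to show that there are $m^{O(d+(\log k)^2)}$ possible kernels.

Let $M$ be a minimal normal subgroup of $E$, which is an abelian $p'$-group, and let $K/M:=\Op p{E/M}$. By the choice of $E$ we have $|E:K|<k^a$. If $K=M$, we apply Lemma~\ref{l:count}~(3).

Suppose then that $K=M\rtimes P_1$, where $P_1$ is a non-trivial $p$-group, and put $L:=\norm E{P_1}$. The Frattini argument gives $E=ML$. The subgroup $L\cap M=\cent MK$ is normal in $E$. It is not $M$, because $\Op pE=1$. Hence $L$ complements $M$ and is a maximal subgroup of index $|M|\le m$. As $L\cap K=P_1$, the core of $L$ meets $K$ in a normal $p$-subgroup of $E$, and so trivially. Thus the kernel of $G\to E$ is determined by the preimages of $L$ and $K$. These are counted by Lemma~\ref{l:count}~(1) and~(2).
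\end{proof}

\section{Configurations with non-abelian socle}\label{sec:socle}
Let $(R,A)$ be a configuration that is not affine. In this section we work in $A/N$ and identify $H$ with its image. Note that~\eqref{eq:comm} remains true there.

Since $Q$ is soluble, the O'Nan--Scott theorem~\cite[Chapter~4]{DM} shows that $A/N$ is almost simple or of product type. Thus, for some $e\ge1$,
$$B:=T_1\times\cdots\times T_e\le A/N\le U\wr\Sym(e),$$
acting on $\Delta^e$. Here $U$ is an almost simple primitive group on $\Delta$ with socle $T\cong T_j$ and soluble point stabiliser $U_0$. Put $T_0:=T\cap U_0$. Then $T_0\neq1$, $Q\cap B=T_0^e$, and $A/N$ is soluble modulo $B$. We write $H_0:=H\cap B$, and $H_j$ for the projection of $H_0$ to $T_j$.

The maximal soluble subgroups $W$ of $\Sym(e)$ have order at most $3^e$~\cite[Theorem~5.8B]{DM} and form at most $2^{17e}$ conjugacy classes~\cite{Pyber}. We may assume that $Q\le U_0\wr W$, with $W$ from a fixed set of representatives. Consequently
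\begin{equation}\label{eq:index}
|B:H_0|\le|A/N:H|=|Q|\le(3|U_0|)^e.
\end{equation}
Moreover, given $U$, $U_0$ and $e$,
\begin{equation}\label{eq:homs}
\textrm{there are }|U_0|^{O(de)}\textrm{ choices for $W$ and the homomorphism }G\to U_0\wr W.
\end{equation}
These choices determine $Q$ and $A/N=BQ$.

Let $\mu(T)$ be the least index of a proper subgroup of $T$. The pairs $(U,U_0)$ are listed in~\cite{LZ}. Apart from groups $T$ of bounded order or bounded Lie rank, which satisfy $|U|\le\mu(T)^{O(1)}$, there are only the following families.
\begin{itemize}
\item[(A)] $T=\Alt(p)$ and $U_0\le\AGL_1(p)$, where $p$ is a large prime and $T_0$ is transitive on $p$ points.
\item[(L)] $T=\PSL_t(q)$ or $\PSU_t(q)$, where $t$ is a large prime and $U_0$ is of type $\GL_1(q^t)$ or $\mathrm{GU}_1(q^t)$. Here $|U_0|\le4tq^t$.
\end{itemize}
``Large'' means larger than a suitable absolute constant. In every case $3|U_0|\le\mu(T)^{c_0}$ for an absolute integer $c_0$. We set $a:=\max\{40,10c_0\}$.

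\begin{lemma}\label{l:proper}
We have $H_j\ne T_j$ for each $j\in\{1,\ldots,e\}$.
\end{lemma}
\begin{proof}
Suppose that $H_1=T_1$. Let $K\unlhd H_0$ be minimal subject to projecting onto $T_1$, and let $K_j$ be the kernel of the projection $K\to T_j$. If $K_j\ne K$, then $K_j\le K_1$ by minimality, and comparing orders gives $K_j=K_1$. As the $K_j$ intersect trivially, $K_1=1$. So $K\cong T$ is a full diagonal subgroup of $\prod_{j\in\Lambda}T_j$, for some set $\Lambda$ of size $\lambda\ge1$.

Distinct $H$-conjugates of $K$ commute, and therefore have disjoint supports. Hence $\norm HK$ is transitive on $\Delta^\Lambda$: the product of the $H$-translates of a proper orbit would give a proper $H$-invariant subset of $\Delta^e$. The normaliser of $K$ in $\Aut(T)\wr\Sym(\Lambda)$ is isomorphic to $\Aut(T)\times\Sym(\lambda)$. Thus $|\Delta|^\lambda$ divides $|\Aut(T)|\,\lambda!$.

There is an odd prime $p$, not dividing $|\Out(T)|$, such that the Sylow $p$-subgroups of $T$ are cyclic of order $p^f>1$. (For $\Alt(n)$ take a prime in $(n/2,n]$. For the sporadic groups, the Tits group, and $\PSL_2(q)$ with $q$ prime, take the largest prime divisor of $|T|$. For the other groups of Lie type, take a Zsigmondy prime, with respect to the characteristic, for the cyclotomic factor of $|T|$ of largest index. This leaves $\PSL_2(8)$, $\PSL_3(4)$, $\PSL_6(2)$, $\PSU_4(2)$, $\mathrm{Sp}_6(2)$ and $\Omega_8^+(2)$, where the largest prime divisor works.)

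If $p$ divides $|T_0|$, then every element of $T$ of order $p$ fixes a point of $\Delta$. An element of $K$ of order $p$ then fixes a point of $\Delta^e$, although $H$ is regular. So $p^f$ divides $|\Delta|$. It follows that $f\lambda\le f+(\lambda-1)/2$, whence $\lambda=1$ and $T_1\le H$. As $T_0\ne1$, this again contradicts the regularity of $H$.
\end{proof}

\begin{proposition}\label{p:socle}
The existence of a non-affine configuration with $|Q|\ge k^a$ and at least $\delta k$ mixed indices is a negligible event.
\end{proposition}
\begin{proof}
\noindent\textsc{Case 1: }$(U,U_0)$ is not in family (A).
\smallskip

\noindent We first show that
\begin{equation}\label{eq:Tsize}
|T|\le\mu(T)^{O(\log k)}.
\end{equation}
Only family (L) needs an argument. By~\eqref{eq:index} and Lemma~\ref{l:proper}, some $H_j$ is a proper subgroup of $T$ of index at most $12tq^t<q^{2t-4}$. For large $t$, the group $\PSU_t(q)$ has no such subgroup, and in $\PSL_t(q)$ such a subgroup fixes a point or a hyperplane~\cite{Kantor}. So $H_j$ has index at most $12tq<\mu(\PSL_{t-1}(q))$ in the stabiliser of a point or a hyperplane. Therefore $\PSL_{t-1}(q)$ is a section of $H$.

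As $\Gamma$ is connected, fixing its vertices one at a time gives a chain of subgroups from $H$ to $1$ with all indices at most $2k$. So every non-abelian simple section of $H$ has a proper subgroup of index at most $2k$. Hence $q^{t-2}\le2k$, and $|T|\le q^{t^2}\le\mu(T)^{2t}$ gives~\eqref{eq:Tsize}.

Take one coordinate $j$ from each $H$-orbit on $\{1,\ldots,e\}$, and let $X_j\le\Aut(T_j)$ be the group induced by $\norm H{T_j}$. Since $X_j/H_j$ is soluble, Lemma~\ref{l:proper} gives $T_j\nleq X_j$. Choose a maximal subgroup of $T_jX_j$ containing $X_j$, and let $L_j$ be its intersection with $T_j$. Then $L_j\ne T_j$. Also $L_j\neq1$, because the socle of an almost simple primitive group is never regular. As $X_j$ normalises $L_j$, we can define $L_{j^h}:=L_j^h$ for $h\in H$.

The subgroup $L:=\norm{A/N}{L_1\times\cdots\times L_e}$ contains $H$. Its index $m$ satisfies
$$m\ge\prod_{j=1}^e|T_j:\norm{T_j}{L_j}|\ge\mu(T)^e\ge|Q|^{1/c_0}\ge k^{10}.$$
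By Lemma~\ref{l:over}, a test on the cosets of $L$ is passed.

We count the tests of degree $m$ that arise in this way. By~\eqref{eq:Tsize} we have $|T|^e\le m^{O(\log k)}$, so there are $m^{O(\log k)}$ choices for $T$ and $e$. There are $|T|^{O(1)}$ groups between $T$ and $\Aut(T)$, and by~\cite{LPS} each has $|T|^{O(1)}$ maximal subgroups. Thus there are $m^{O(\log k)}$ choices for $U,U_0,L_1,\ldots,L_e$. By~\eqref{eq:homs}, there are $m^{O(d)}$ choices for $W$ and the homomorphism from $G$. Finally, there are $m^{O(\log k)}$ choices for $x\in U\wr W$. Now Lemma~\ref{l:test} and $(*)$ apply.

\smallskip
\noindent\textsc{Case 2: }$(U,U_0)$ is in family (A).
\smallskip

\noindent Let $A/N$ act on $e$ disjoint copies of $\{1,\ldots,p\}$. By~\eqref{eq:index}, $|B:H_0|\le|Q|\le p^{3e}$. Let $K_j$ be the projection to $T_j$ of $H_0\cap(T_j\times\cdots\times T_e)$. Then $\prod_j|T_j:K_j|=|B:H_0|$. So at least $3e/4$ coordinates satisfy $|T_j:K_j|\le p^{12}<\binom p{13}$. Call these coordinates \emph{good}.

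Let $j$ be good. We apply~\cite[Theorem~5.2A]{DM}, which describes the subgroups of small index in $\Alt(p)$, to $K_j$ and to $H_j$, where $K_j\le H_j<T_j$. It gives subsets $E_j$ and $F_j\ne\emptyset$ of the $j$th copy, of size at most $12$, such that $K_j$ contains the alternating group on the complement of $E_j$, and $H_j$ stabilises $F_j$.

Let $s$ be the image in $Q$ of one of $s_1,\ldots,s_k$. Define $K_j'$ from $H_0\cap H_0^s$ as $K_j$ was defined from $H_0$. By~\eqref{eq:comm}, $\prod_j|K_j:K_j'|\le2k$. For at least $e/2$ coordinates $i$, both $i$ and $j:=i^s$ are good. For such $i$ the group $K_j'$ stabilises $F_i^s$, so either $F_i^s\subseteq E_j$ or $|K_j:K_j'|\ge p-12$. Since
$$(p-12)^{e/4}\ge p^{e/8}\ge|Q|^{1/24}>2k,$$
we conclude that
\begin{equation}\label{eq:sets}
F_i^s\subseteq E_{i^s}\quad\textrm{for at least }e/4\textrm{ coordinates $i$ with $i$ and $i^s$ good}.
\end{equation}

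Now fix $p$, $e$, the homomorphism from $G$, the good coordinates, and the sets $E_j$ and $F_j$. By~\eqref{eq:homs}, there are $p^{O(de)}$ choices for given $p$ and $e$. Let $s$ be uniform in $Q$ and condition on its coset modulo $T_0^e$. The inclusions in~\eqref{eq:sets} are then independent, and each has probability at most $12/p$ because $T_0$ is transitive. Hence~\eqref{eq:sets} has probability at most $2^e(12/p)^{e/4}\le p^{-e/8}$. It holds for all of $s_1,\ldots,s_k$ with probability at most $p^{-ek/8}$, and $(*)$ applies with $m=p^e$.
\end{proof}

\section{Configurations with few mixed indices}\label{sec:few}
It remains to consider groups $A$ that preserve most of the natural edge colours of $\Gamma$. In general, colour-preserving automorphisms need not normalise $R$; see~\cite{HKMM}. We shall use the theorem of Byrne, Donner and Sibley~\cite{BDS} on the complete graph. It implies that, for a finite group $Q$, the permutations $\psi$ of $Q$ satisfying
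\begin{equation}\label{eq:BDS}
(zg)^\psi\in\{zg^\psi,z^{-1}g^\psi\}\quad\textrm{for all }z,g\in Q
\end{equation}
form a group that either has order at most $2|Q|$ or is a $2$-group.

Let $(R,A)$ be a configuration with fewer than $\delta k$ mixed indices. An index $i$ that is not mixed is \textbf{\textit{fixed}} if $H$ fixes the vertex $s_i$, and \textbf{\textit{inverted}} otherwise. In both cases $|H:H\cap H^{s_i}|\le2$. The vertices fixed by $H$ form the proper subgroup $R_0:=\norm RH$ of $R$.

The indices that are not mixed define an $A$-invariant Cayley graph $\Gamma_0$ on $R$, which is connected by Lemma~\ref{l:equi}. An element of $A$ of odd order that fixes a vertex fixes all its neighbours in $\Gamma_0$. Hence $H$ is a $2$-group.

\begin{lemma}\label{l:bounded}
If there are fewer than $\delta k$ mixed indices and $|Q|\le b$, then $Q=1$.
\end{lemma}
\begin{proof}
Suppose that $Q\ne1$. By Lemma~\ref{l:equi}, each coset of $N$ in $R$ contains $s_i$ for at least $(|Q|^{-1}-b\delta-\delta)k\ge0.8k/|Q|$ indices $i$ that are not mixed. So, in the action of $A$ on the set $Q$ of $N$-orbits, the $H$-orbit of each $z\in Q$ lies in $\{z,z^{-1}\}$. It follows that every element of $A$ satisfies~\eqref{eq:BDS}. If $A/N$ acts faithfully on $Q$, then its maximal subgroup $Q$ is normal by~\cite{BDS}. This is impossible, as $Q$ is core-free.

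So the kernel of this action is a non-trivial normal subgroup of $A/N$ contained in $HN/N$. By primitivity it is transitive on the cosets of $R$, and hence it equals $HN/N$. Thus $H$ acts trivially on $Q$, the configuration is affine, and $\Op2Q=1$. Moreover, $s_i^2\in N$ whenever $i$ is inverted.

Let $z\in Q$ with $z^2\ne1$; such elements exist because $\Op2Q=1$. The coset $z$ contains $s_i$ for at least $0.8k/|Q|$ fixed indices, and these $s_i$ lie in a single coset of $N\cap R_0$. Lemma~\ref{l:equi} forces $N\le R_0$, and then $z\in R_0/N$.

Therefore all elements of $Q$ outside $R_0/N$ are involutions, and so each of them inverts $R_0/N$ by conjugation. If $|R:R_0|\ge3$, some product of two of them also lies outside $R_0/N$. This product both centralises and inverts $z$, which is absurd. So $|R:R_0|=2$.

Choose an index $i$ that is not mixed and has $s_i\notin R_0$. The only vertex stabilisers are $H$ and $H^{s_i}$, so $H\cap H^{s_i}=1$ and $|A:R|=|H|=2$. This contradicts $Q\ne1$.
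\end{proof}

\begin{proposition}\label{p:few}
If $b$ is a sufficiently large absolute constant, then the existence of a configuration with $|Q|>b$ and fewer than $\delta k$ mixed indices is a negligible event.
\end{proposition}
\begin{proof}
Put $\varepsilon:=1/100$. The lower bounds imposed on $b$ below do not depend on $\delta$.

Suppose that at least $\varepsilon k$ indices are fixed. Then $|R:R_0|\le200$ by Lemma~\ref{l:equi}, so there are at most $200$ distinct vertex stabilisers. They intersect trivially, and the stabilisers of two adjacent vertices of the connected graph $\Gamma_0$ meet in a subgroup of index at most $2$. Hence $|A:R|=|H|\le2^{200}$ and $|Q|\le(2^{200})!$. We take $b$ larger than this. We may then assume that at least $(1-2\varepsilon)k$ indices are inverted.

\smallskip
\noindent\textsc{Case 1: }the configuration is not affine.
\smallskip

\noindent We use the notation of Section~\ref{sec:socle}. Since $|\Delta|^e=|H|$, the soluble subgroup $T_0$ has index a power of $2$ in $T$. By Guralnick's classification~\cite{Guralnick}, $T=\PSL_2(p)$ for a Mersenne prime $p\ge7$, and $|\Delta|=p+1$. In particular $|Q|\le p^{3e}$. The $2$-part of $|A/N:B|$ is at most $2^{2e-1}$, so $|H_0|\ge2((p+1)/4)^e$. Let $P$ be a Sylow $2$-subgroup of $B$ containing $H_0$. For every index $i$ that is not mixed,
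\begin{equation}\label{eq:sylow}
|P\cap P^{s_i}|\ge|H_0|/2\ge((p+1)/4)^e.
\end{equation}

The Sylow $2$-subgroups of $T$ are dihedral of order $p+1$. There are $p(p-1)/2$ of them, and $T_0$ permutes them transitively. So, for fixed $Q$ and $P$ and uniform $s\in Q$, the number $|P\cap P^s|$ is a product of $e$ independent copies of $\xi$, the order of the intersection of two random Sylow $2$-subgroups of $T$.

An element of order $4$ lies in only one Sylow $2$-subgroup of $T$. Hence distinct ones meet in at most $4$ elements, and $\mathbb E\,\xi\le5$. For $p\ge31$, Markov's inequality bounds the probability of~\eqref{eq:sylow} by $(20/(p+1))^e$.

For $p=7$, the Sylow $2$-subgroups are the stabilisers of the $21$ flags of the Fano plane, and $\xi$ takes the values $8,4,2,1$ with probabilities $\frac1{21},\frac4{21},\frac8{21},\frac8{21}$. Thus $\mathbb E\log(\xi/2)=-2/21<0$, and so $\rho:=\mathbb E\,(\xi/2)^\theta<1$ for some $\theta>0$. The probability of~\eqref{eq:sylow} is then at most $\rho^e$.

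In both cases the probability is at most $p^{-ce}$ for an absolute $c>0$. So~\eqref{eq:sylow} holds for at least $k/2$ indices with probability at most $2^kp^{-cek/2}$. Since $p^{3e}>b$, this is at most $p^{-cek/4}$ when $b$ is large. By~\eqref{eq:homs}, there are $p^{O(de)}$ choices for the homomorphism from $G$ and for $P$. Now $(*)$ applies.

\smallskip
\noindent\textsc{Case 2: }the configuration is affine.
\smallskip

\noindent Here $\Op2Q=1$. Let $E$ be a non-trivial quotient of $Q$ of least order subject to $\Op2E=1$, and let $M$ be a minimal normal subgroup of $E$. Then $m:=|M|$ is odd and $E/M$ is a $2$-group. So $E=M\rtimes D$, where $D$ is a Sylow $2$-subgroup containing the image of $H$. The group $D$ acts faithfully and irreducibly on $M$; we allow $D=1$.

Regard $M$ as a vector space of dimension $n$ over its prime field, and $E$ as a group of affine maps of $M$. Write the image of $s_i$ as $v\mapsto(v+v_i)g_i$ with $v_i\in M$ and $g_i\in D$. Write $\bar x\in D$ for the image of $x\in H$. Evaluating at $0\in M$ gives
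\begin{equation}\label{eq:signs}
s_i^x=s_i\ \Longrightarrow\ v_ig_i(\bar x-1)=0,\qquad\qquad s_i^x=s_i^{-1}\ \Longrightarrow\ v_i(g_i\bar x+1)=0.
\end{equation}
Put $m_0:=2^{2/\varepsilon^2}$ and take $b\ge m_0^4$.

Suppose first that $m<m_0$, so that $|E|\le b$. We claim that the images of the $s_i$ with $i$ inverted lie in a subset of $E$ of density at most $3/4$. If $H$ has trivial image in $E$, these images have square $1$. The claim then holds because $E$ is not an elementary abelian $2$-group. Otherwise fix $\bar x\ne1$. By~\eqref{eq:signs}, the vector $w:=v_ig_i$ satisfies $w\bar x=w$ or $w\bar x=-wg_i^{-1}$. At least two thirds of all vectors $w$ are moved by $\bar x$. For each of these, at most half of the elements $g\in D$ satisfy $w\bar x=-wg^{-1}$. This proves the claim. By Lemma~\ref{l:equi}, at most $(3/4+b\delta)k$ indices are inverted, a contradiction.

So $m\ge m_0$. For a fixed epimorphism $G\to E$, a fixed $D$ and a fixed $y\in D$, consider the following statements.
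\begin{enumerate}
\item[(i)] Fewer than $\varepsilon k$ indices satisfy both $\rk(g_iy+1)\ge\varepsilon n$ and $v_i(g_iy+1)=0$.
\item[(ii)] If $\rk(y-1)\ge\varepsilon n$, then fewer than $\varepsilon k$ indices satisfy $v_ig_i(y-1)=0$.
\end{enumerate}
Given the $g_i$, the $v_i$ are independent and uniform. So each statement fails with probability at most $2^km^{-\varepsilon^2k}\le m^{-\varepsilon^2k/2}$. The data are determined by $y$ and a maximal subgroup of $G$ of index $m$. By Lemma~\ref{l:count}~(1) and $(*)$, we may assume that (i) and (ii) always hold.

We claim that there is $z\in -D$ such that
\begin{equation}\label{eq:close}
\rk(g_i-z)<2\varepsilon n\quad\textrm{for at least }0.8k\textrm{ indices }i.
\end{equation}
For $x\in H$, let $I(x)$ be the set of inverted indices with $s_i^x=s_i^{-1}$. Suppose that $\rk(\bar x-1)\ge\varepsilon n$ for some $x\in H$. Then $|I(x)|\ge(1-3\varepsilon)k$ by~\eqref{eq:signs} and (ii), and (i) gives~\eqref{eq:close} with $z=-\bar x^{-1}$.

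Suppose instead that $\rk(\bar x-1)<\varepsilon n$ for all $x\in H$. By (i), all but $\varepsilon k$ of the indices in each $I(x)$ satisfy $\rk(g_i+1)<2\varepsilon n$. Each inverted index lies in $I(x)$ for half of the elements $x\in H$, so some three of these sets cover at least $7/8$ of the inverted indices. As $\frac78(1-2\varepsilon)-3\varepsilon>0.8$, we get~\eqref{eq:close} with $z=-1$.

Extend scalars to the algebraic closure. Since $D$ is a $2$-group and the characteristic is odd, there is a basis in which $D$ consists of monomial matrices. A monomial matrix $h$ moves at most $2\rk(h-1)$ basis vectors, as one checks on each of its cycles. So, for $i$ as in~\eqref{eq:close}, the matrix $g_iz^{-1}$ fixes at least $(1-4\varepsilon)n$ basis vectors. By averaging, some basis vector $u$ satisfies $ug_i=uz$ for more than $3k/4$ indices.

The corresponding $s_i$ lie in one coset of the stabiliser of $u$ in $G$, where $G$ acts through $E/M\cong D$. By Lemma~\ref{l:equi}, this stabiliser is $G$. Thus $D$ has a non-zero fixed vector, and so $D=1$ by irreducibility and faithfulness. But then $g_i=1$ and $z=-1$, which gives $u=-u$, a contradiction.
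\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:uniform}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~$\ref{thm:uniform}$]
Discard the negligible events of Lemmas~\ref{l:equi} and~\ref{l:repeated} and of Propositions~\ref{p:small}, \ref{p:affine}, \ref{p:socle} and~\ref{p:few}. For $C$ large, their union has probability at most $2^{-k/C}$.

Let $(R,A)$ be a configuration. By the first three propositions, it has fewer than $\delta k\le10^{-6}k$ mixed indices. By Proposition~\ref{p:few} and Lemma~\ref{l:bounded}, $Q=1$, that is, $R\unlhd A$. As $R$ is maximal and $H$ is a $2$-group, $H=\langle\varphi\rangle$ has order $2$. Since $\varphi$ normalises $R$ and fixes the vertex $1$, it acts on the vertices as an automorphism of $R$. This proves~(2).

Suppose that $\Cay(R,\{s_1,\ldots,s_k\})$ is not a DRR. Its automorphism group lies in $\Aut(\Gamma)$ and has a subgroup in which $R$ is maximal. So we get $\varphi$ as in the previous paragraph, now preserving $\{s_1,\ldots,s_k\}$. Every inverted index is then repeated. By Lemmas~\ref{l:equi} and~\ref{l:repeated}, the numbers of fixed, inverted and mixed indices are at most $(1/2+\delta)k$, $\delta k/3$ and $\delta k$, respectively. Their sum is less than $k$, a contradiction. This proves~(1).
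\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Apply Theorem~\ref{thm:uniform} with $G=R$. This gives~(1). For~(2), let $R$ be outside the two exceptional families. It suffices to show that the following event is negligible: some $\varphi\in\Aut(R)$ of order $2$ fixes or inverts $s_i$ for all but at most $10^{-6}k$ indices.

By~\cite[Lemma~2.7]{Spiga}, a non-identity automorphism of $R$ preserves a proportion at most $2^{-|R|/96}$ of the inverse-closed subsets of $R$. So an automorphism $\varphi$ of order $2$ has at least $|R|/96$ cycles of length $2$ on the sets $\{g,g^{-1}\}$. Hence a uniformly random $g\in R$ is neither fixed nor inverted by $\varphi$ with probability at least $1/48$.

Put $k_1:=\lfloor10^{-5}k\rfloor$ and expose $s_1,\ldots,s_{k_1}$. Enlarging $C$, we may apply Lemma~\ref{l:equi} to these elements. Outside a negligible event, any $k_1-10^{-6}k$ of them generate $R$. An automorphism $\varphi$ as above is then determined by which of them it fixes and which it inverts. This leaves at most $3^{k_1}$ candidates.

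By Hoeffding's inequality, a given candidate fixes or inverts all but at most $10^{-6}k$ of the remaining $k-k_1$ elements with probability at most $\exp(-10^{-4}k)$. Finally, $3^{k_1}\exp(-10^{-4}k)\le\exp(-10^{-5}k)$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:valency}$]
A group with a GRR lies outside the two exceptional families. Put $k:=\lceil Cd(R)\rceil$. Since $d(R)\le\log|R|$, we have $k\le|R|^{1/C}$ unless $|R|$ is bounded. If $k\le|R|^{1/C}$, then Theorem~\ref{thm:main} gives a GRR of valency at most $2k$. If $|R|$ is bounded, then any GRR of $R$ will do.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} L. Babai, C. D. Godsil, On the automorphism groups of almost all Cayley graphs, \textit{European J. Combin.} \textbf{3} (1982), 9--15.
\bibitem{BDS} D. P. Byrne, M. J. Donner, T. Q. Sibley, Groups of graphs of groups, \textit{Beitr. Algebra Geom.} \textbf{54} (2013), 323--332.
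\bibitem{DM} J. D. Dixon, B. Mortimer, \textit{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, New York, 1996.
\bibitem{Guralnick} R. M. Guralnick, Subgroups of prime power index in a simple group, \textit{J. Algebra} \textbf{81} (1983), 304--311.
\bibitem{HKMM} A. Hujdurovi\'c, K. Kutnar, D. W. Morris, J. Morris, On colour-preserving automorphisms of Cayley graphs, \textit{Ars Math. Contemp.} \textbf{11} (2016), 189--213.
\bibitem{JP} A. Jaikin-Zapirain, L. Pyber, Random generation of finite and profinite groups and group enumeration, \textit{Ann. of Math. (2)} \textbf{173} (2011), 769--814.
\bibitem{Janzer} O. Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles, \textit{Israel J. Math.} \textbf{253} (2023), 813--840.
\bibitem{Kantor} W. M. Kantor, Permutation representations of the finite classical groups of small degree or rank, \textit{J. Algebra} \textbf{60} (1979), 158--168.
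\bibitem{LS} P.-H. Leemann, M. de la Salle, Cayley graphs with few automorphisms, \textit{J. Algebraic Combin.} \textbf{53} (2021), 1117--1146.
\bibitem{LZ} C. H. Li, H. Zhang, The finite primitive groups with soluble stabilizers, and the edge-primitive $s$-arc transitive graphs, \textit{Proc. Lond. Math. Soc. (3)} \textbf{103} (2011), 441--472.
\bibitem{LPS} M. W. Liebeck, L. Pyber, A. Shalev, On a conjecture of G. E. Wall, \textit{J. Algebra} \textbf{317} (2007), 184--197.
\bibitem{Mann} A. Mann, Positively finitely generated groups, \textit{Forum Math.} \textbf{8} (1996), 429--459.
\bibitem{MMS} J. Morris, M. Moscatiello, P. Spiga, On the asymptotic enumeration of Cayley graphs, \textit{Ann. Mat. Pura Appl.} \textbf{201} (2022), 1417--1461.
\bibitem{MS} J. Morris, P. Spiga, Asymptotic enumeration of Cayley digraphs, \textit{Israel J. Math.} \textbf{242} (2021), 401--459.
\bibitem{Palfy} P. P. P\'alfy, A polynomial bound for the orders of primitive solvable groups, \textit{J. Algebra} \textbf{77} (1982), 127--137.
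\bibitem{Pyber} L. Pyber, Enumerating finite groups of given order, \textit{Ann. of Math. (2)} \textbf{137} (1993), 203--220.
\bibitem{Spiga} P. Spiga, On the equivalence between a conjecture of Babai-Godsil and a conjecture of Xu concerning the enumeration of Cayley graphs, arXiv:1911.09444.
\bibitem{SX} N. Su, B. Xia, Almost all vertex-transitive graphs and digraphs are Cayley, arXiv:2611.23641.
\bibitem{Wolf} T. R. Wolf, Solvable and nilpotent subgroups of $\GL(n,q^m)$, \textit{Canad. J. Math.} \textbf{34} (1982), 1097--1111.
\bibitem{XZ} B. Xia, S. Zheng, Asymptotic enumeration of graphical regular representations, \textit{Proc. Lond. Math. Soc. (3)} \textbf{127} (2023), 1424--1450.
\bibitem{XZZ} B. Xia, S. Zheng, S. Zhou, Cubic graphical regular representations of some classical simple groups, \textit{J. Algebra} \textbf{612} (2022), 256--280.
\end{thebibliography}

\end{document}
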